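\documentclass{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Incomplete limits of complete normalized Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\geq3$, a complete normalized Ricci flow can converge smoothly on compact sets to an incomplete metric.
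We determine all limits of complete flows on $\R^n$ with sectional curvature $-1+O(1/t)$: they are exactly the open cells of infinite volume in hyperbolic space.
Completeness cannot be lost in this way on a surface, or when $1/t$ is replaced by an integrable rate.
\end{abstract}

\maketitle

\section{Introduction}

We ask whether the long time limit of a complete solution of the normalized Ricci flow
\begin{equation}\label{eq:rf}
	\partial_t g=-2E(g),\qquad E(g):=\Ric(g)+(n-1)g,
\end{equation}
has to be complete.
The answer is affirmative for $n=2$.
Our main theorem gives a negative answer for all $n\geq3$, even if the sectional curvature stays arbitrarily close to $-1$ and tends to $-1$ uniformly.
The proof rests on solutions which move slowly from one hyperbolic metric to another.
They are constructed in Section \ref{sec:ana}, which is independent of the geometric part.
Before stating the theorem, we recall what is known.

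\subsection{Compact and two-dimensional Ricci flow}
The equation \eqref{eq:rf} is the rescaling of Hamilton's Ricci flow \cite{H82} which makes hyperbolic metrics stationary.
On a closed manifold every limit metric is complete, and the issue is convergence alone; see Ye \cite{Y93} for the negatively pinched case.

For noncompact surfaces, our question is settled by Giesen and Topping \cite{GT11} together with the uniqueness theorem of Topping \cite{T15}.
If a complete solution converges smoothly on compact sets to a metric, then this metric has curvature $-1$, and so the surface is conformally hyperbolic.
On such a surface, every complete solution converges to the complete conformal hyperbolic metric.
No curvature bound is needed.

\subsection{Noncompact Ricci flow in higher dimensions}
For $n\geq3$, convergence near the hyperbolic space $(\HH^n,h)$ was proved under decay assumptions by Li and Yin \cite{LY10}, Schn\"urer, Schulze and Simon \cite{SSS11} (for $n\geq4$) and Bamler \cite{B15}.
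Bamler \cite{B14} treated hyperbolic manifolds of finite volume without decay assumptions.
For asymptotically hyperbolic metrics, we refer to Qing, Shi and Wu \cite{QSW13} and Bahuaud, Guenther, Isenberg and Mazzeo \cite{BGIM23}.
Recently, Li \cite{L26} showed that suitable boundary conditions drive a geodesic ball of $\HH^n$ to a complete hyperbolic metric.
In all of these results the limit is complete.

For the Yamabe flow, Takahashi and Yamamoto \cite{TY21} found complete solutions on $\R^n\setminus\{0\}$ with an incomplete flat limit, and they called this \emph{infinite-time incompleteness}.
Their solutions have two ends and degenerate along a neck.
To our knowledge, it was open whether the Ricci flow, in the form \eqref{eq:rf} or unnormalized, admits infinite-time incompleteness at all.

\subsection{Main result}
Put $\kappa(g):=\sup|\sec_g+1|$, where the supremum runs over all tangent $2$-planes.

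\begin{theorem}\label{th:main}
Let $n\geq3$ and let $g_\infty$ be a smooth Riemannian metric on $\R^n$.
The following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $(\R^n,g_\infty)$ is isometric to an open subset of $\HH^n$ of infinite volume.
\item For every $\eps>0$, there is a smooth solution $g(t)$ $(t\in[0,\infty))$ of \eqref{eq:rf} on $\R^n$ such that
\begin{enumerate}[\rm(a)]
\item $g(t)$ is complete for all $t$,
\item $\kappa(g(t))\leq\eps/(1+t)$ for all $t$,
\item $g(t)\to g_\infty$ in $C^\infty_\loc(\R^n)$ as $t\to\infty$.
\end{enumerate}
\item A solution with {\rm(a)}, {\rm(b)} and {\rm(c)} exists for some $\eps>0$.
\end{enumerate}
\end{theorem}

Thus a half-space, a horoball and an arbitrarily thin tube around a geodesic are all limits of complete flows.
The corresponding unnormalized Ricci flows are complete, immortal and of Type III.

The theorem is sharp in two respects.
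It fails for $n=2$, as recalled above.
It also fails if the bound in (b) is replaced by an integrable function of $t$, because then all $g(t)$ are uniformly equivalent to $g(0)$.

We stress that (c) concerns the tensors $g(t)$ on a fixed manifold, as in the two-dimensional theorem.
The pointed Cheeger--Gromov limit of our solutions is all of $\HH^n$, and the points of the manifold fill only a part of it.
We do not know whether limits of finite volume occur under weaker pinching, nor whether the unnormalized flow can have an incomplete Ricci-flat limit.

\subsection{Reduction to the Ricci--DeTurck flow}
For metrics $g$ and $b$, set
\[
	W(g,b)^k:=g^{ij}\bigl(\Gamma(g)-\Gamma(b)\bigr)^k_{ij},\qquad
	F(g,b):=-2E(g)+\cL_{W(g,b)}g.
\]
Following DeTurck \cite{D83}, we solve
\begin{equation}\label{eq:dt}
	\partial_t\hat g=F(\hat g,b),
\end{equation}
where $b$ may depend on $t$.
This is a quasilinear parabolic system with scalar principal part.
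If $\partial_t\varphi_t=-W(\hat g,b)\circ\varphi_t$ and $\varphi_0=\id$, then $\varphi_t^*\hat g$ solves \eqref{eq:rf}.
The linearization of $F(\,\cdot\,,h)$ at $h$ is $-L$, where
\[
	Lu=-\Delta u-2u+2(\tr u)h.
\]
Koiso's Weitzenb\"ock formula gives $L\geq n-2$ on $L^2$; see \cite[Section 2.3]{B14}.

\subsection{The initial metric}
The initial metric is built from infinitely many wide shells, placed farther and farther out.
Across each shell, the conformal class of the horospheres changes slowly by a small diffeomorphism.
The shell moves inward with speed $n-1$.
After it has passed, the metric is hyperbolic again, but it has been pulled back by an extension of that diffeomorphism.
We will see that compositions of these extensions approximate any compactly supported volume preserving isotopy of $\HH^n$.
This lets us push the whole manifold into the prescribed open set.
Distant shells are a familiar source of oscillation for the heat equation; see Collet and Eckmann \cite{CE92}.

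\subsection{Organization of this paper}
Section \ref{sec:ana} shows how to add one shell to a given solution.
Section \ref{sec:geo} determines the deformations generated by many shells and proves Theorem \ref{th:main}.

\section{Slowly varying solutions of the Ricci--DeTurck flow}\label{sec:ana}

We write $h=d\rho^2+e^{2\rho}|dx|^2$ with $(x,\rho)\in\R^{n-1}\times\R$.
With $y:=e^{-\rho}$, this is the upper half-space model.
Let $r$ be the distance from the point $o$ given by $x=0$, $\rho=0$, so that $|\rho|\leq r$.
Fix
\[
	c:=\frac1{2n},\qquad \mu_0:=1-\frac1{2n},\qquad \mu_1:=1-\frac1{4n},\qquad
	\omega:=\frac{e^{-ct}}{\cosh r}.
\]

\begin{definition}
Let $g(t)$ $(t\geq0)$ solve \eqref{eq:rf} on a manifold $M$, and let $\Phi:M\to\HH^n$ be a diffeomorphism.
The pair $(g,\Phi)$ is \emph{tame} if, after identifying $M$ with $\HH^n$ by $\Phi$, there is $\mu\in(\mu_0,\mu_1]$ such that
\[
	g\geq C^{-1}h,\qquad |\nabla^j(g-h)|\leq C_j\omega^\mu\quad(j\geq0).
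\]
In this case we put $\Pi(g):=\sup_t(1+t)\kappa(g(t))$.
\end{definition}

Tameness is preserved if $\Phi$ is followed by an isometry.
For $z=(x,y)$, $e\in\R^{n-1}\times\{0\}$ and a vector field $\xi\in C_0^\infty(\R^{n-1};\R^{n-1})$, define vector fields on the upper half-space by
\begin{equation}\label{eq:poisson}
	P(z)e:=\frac{y^{n+1}}{|z|^{2n}}\Bigl(e-2\frac{z\cdot e}{|z|^2}z\Bigr),\qquad
	X_\xi(x,y):=\frac1{c_n}\int_{\R^{n-1}}P(x-x',y)\xi(x')\,dx'.
\end{equation}
Here $c_n$ is determined by $\int P(x,y)e\,dx=c_ne$.
It is positive, since the spherical mean of $2x_1^2/|z|^2$ is less than $2/(n-1)\leq1$.
The field $X_\xi$ is the classical visual extension of $\xi$; see \cite{R85} and \cite[Appendix B]{M96}.
The goal of this section is the following theorem.

\begin{theorem}\label{th:step}
Let $n\geq3$, $\xi\in C_0^\infty(\R^{n-1};\R^{n-1})$ and $k\geq2$.
There are $\delta_0,C>0$, depending only on $n$, $\xi$ and $k$, with the following property.
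Let $(g,\Phi)$ be tame, let $K\subset M$ be compact, and let $0<\delta\leq\delta_0$ and $T,\eta>0$.
Then there is a tame pair $(g',\Psi\circ\Phi)$ satisfying the properties from {\rm(i)} to {\rm(iv)}, where norms on $M$ refer to $\Phi^*h$.
\begin{enumerate}[\rm(i)]
\item $g'(0)=g(0)$ on $K$, and $\|g'(t)-g(t)\|_{C^k(K)}\leq\eta$ for $t\leq T$.
\item $\|g'(t)-g(t)\|_{C^k(M)}\leq C\delta$ for all $t$.
\item $\Pi(g')\leq\max\{\Pi(g),C\delta\}+\eta$.
\item In half-space coordinates, $\|\Psi-\id-\delta X_\xi\|_{C^k(A)}\leq C_A\delta^2$ for each compact $A\subset\HH^n$, where $C_A$ depends only on $n$, $\xi$, $k$ and $A$.
\end{enumerate}
\end{theorem}

The point is that $\delta_0$ does not depend on $g$ or $T$.
A change of definite size can therefore be postponed as long as we wish.
This change does not decay at spatial infinity, and it lies in the neutral direction of $L$ given by the cusp deformations studied in \cite{B14}.
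We treat this direction through a system in one space variable, and the remainder through weighted estimates.

In this section, $u=O(w)$ means that $u$ and its derivatives in space and time, up to a fixed large order, are bounded by $Cw$.
For tensors on $\HH^n$, derivatives and norms refer to $h$.
Each step below loses only a bounded number of derivatives, so we start with an order sufficiently larger than $k$.
Constants and $\delta_0$ depend only on $n$, $\xi$ and $k$, unless otherwise stated.
We use parabolic Schauder theory \cite{K96} freely.

\subsection{Weighted estimates}
We call $w=\theta(t)(\cosh r)^{-\mu}$ \emph{admissible} if $\mu\in[\mu_0,\mu_1]$ and $\theta$ is Lipschitz with $0<\theta\leq1$ and $|\theta'|\leq c\theta$.
Let $|u|_j(z,t)$ be the parabolic H\"older norm of order $j+1/2$ on $B(z,1)\times[t,t+1]$.

\begin{lemma}\label{lem:lin}
If $\mu\in[\mu_0,\mu_1]$ and $|u|\leq(\cosh r)^{-\mu}$, then $|e^{-tL}u|\leq C(n)e^{-2ct}(\cosh r)^{-\mu}$.
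\end{lemma}

\begin{proof}
By invariance under isometries, the norm of the kernel of $e^{-tL}$ at $(z,z')$ is a function $k_t(d)$ of the distance $d$ between $z$ and $z'$.
Kato's inequality gives $\|k_t\|_{L^1}\leq e^{2t}$, and $L\geq n-2$ gives $\|k_t\|_{L^2}\leq Ce^{-(n-2)t}$ for $t\geq1$.
If $\alpha$ is the angle at $z$ between $o$ and $z'$, the law of cosines yields
\[
	\cosh r(z')\geq\tfrac12(1-\cos\alpha)\cosh d\,\cosh r(z).
\]
Since $2\mu_1<n-1$, the function $(1-\cos\alpha)^{-\mu}$ is integrable on $S^{n-1}$.
Hence $|e^{-tL}u|\leq C(\cosh r)^{-\mu}\int k_te^{-\mu d}$, which suffices for $t\leq1$.
For $t\geq1$, we split the integral at $d=R:=2nt/(n-1)$ and obtain
\[
	\int k_te^{-\mu d}\leq Ce^{-(n-2)t+(\frac{n-1}2-\mu)R}+e^{2t-\mu R}
	\leq Ce^{2t-\mu R}\leq Ce^{-t/(n-1)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cor}
For each $j$ there is $\eps_j>0$ such that the following holds.
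Let $G(t)$ and $b(t)$ be metrics on $\HH^n$ with $G,b\geq\Lambda^{-1}h$ and $|G|_{j+2},|b|_{j+2}\leq\Lambda$.
Assume that $|G-h|_{j+2},|b-h|_{j+2}\leq\eps_j$ for $t\geq\Lambda$, and that
\[
	|\partial_tG-F(G,b)|_j\leq\eta w
\]
with $w$ admissible and $\eta\leq\eta_0(n,j,\Lambda)$.
Then \eqref{eq:dt} has a solution $\hat g$ on $[0,\infty)$ with $\hat g(0)=G(0)$ and $|\hat g-G|_{j+2}\leq C(n,j,\Lambda)\eta w$.
\end{lemma}

\begin{proof}
We use the norms $\sup|u|_{j+2}/w$ for solutions and $\sup|f|_j/w$ for right hand sides.
By Lemma \ref{lem:lin}, Duhamel's formula and local Schauder estimates, the initial value problem for $\partial_t+L$ has a solution operator which is bounded in these norms, uniformly in $w$.

The same is true for the linearization of \eqref{eq:dt} at $G$.
On $[0,\Lambda+1]$ this is Schauder theory on a bounded time interval, since conjugation by $(\cosh r)^\mu$ only adds bounded lower order terms.
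On $[\Lambda,\infty)$ the operator differs from $\partial_t+L$ by at most $C\eps_j$ in norm, and a Neumann series applies.
The nonlinear remainder is quadratic in $\hat g-G$ and $w\leq1$.
Hence the contraction principle gives $\hat g$.
\end{proof}

\subsection{Stationary solutions}
For a small trace-free symmetric matrix $q$ of size $n-1$ and $p=(\nu,\tau)\in\R^2$, put
\[
	m(q,p):=e^{\nu}d\rho^2+e^{2\rho+\tau}\bigl((I-q)^{-1}\bigr)_{ij}dx^idx^j.
\]
If $q$ is constant, then $m(q,0)$ is hyperbolic and
\begin{equation}\label{eq:cusp}
	W(m(q,0),h)=\bigl(\tr(I-q)-(n-1)\bigr)\partial_\rho=0,\qquad F(m(q,0),h)=0.
\end{equation}
We take components of tensors in the orthonormal frame $\partial_\rho$, $e^{-\rho}\partial_i$.
Then $W(\,\cdot\,,h)$ and $F(\,\cdot\,,h)$ are smooth functions of the components and their frame derivatives, with no explicit dependence on the point.
In particular, each $x$-derivative comes with a factor $e^{-\rho}$.

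Let $\psi_s$ be the flow of $\xi$.
Define a function $\lambda_s(x)$ and a trace-free matrix $q_s(x)$ by
\[
	e^{2\lambda_s}\psi_s^*|dx|^2=(I-q_s)^{-1}.
\]
Both vanish for $s=0$ and for $x\notin\supp\xi$.
Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.
On $\Sigma:=\{x\in\supp\xi,\ \rho\geq1\}$, the difference $r-\rho$ is bounded.
The next lemma is a perturbative version of the harmonic extension of Li and Tam \cite{LT93}.

\begin{lemma}\label{lem:stat}
For small $|s|$ there are diffeomorphisms $f_s$ of $\HH^n$ such that $r\circ f_s-r$ is bounded, $f_s=\id+sX_\xi+O(s^2)$ on compact sets, and $h_s:=f_s^*h$ satisfies
\[
	W(h_s,h)=0,\qquad h_s=m(\chi(\rho)q_s(x),0)+u_s.
\]
Here $u_0=0$, and $u_s$ and its $s$-derivatives are $O(e^{-r})$.
In particular, $F(h_s,h)=0$.
\end{lemma}

\begin{proof}
For small $|s|$, the map
\[
	\tilde f_s(x,\rho):=\bigl(\psi_{s\chi(\rho)}(x),\ \rho+\lambda_{s\chi(\rho)}(x)\bigr)
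\]
is a diffeomorphism which is the identity outside $\Sigma$.
For $\rho\geq2$ we have $\tilde f_s^*h=(d\rho+d\lambda_s)^2+e^{2\rho}(I-q_s)^{-1}$.
Therefore $\tilde f_s^*h-m(\chi q_s,0)$ and, by \eqref{eq:cusp}, $W(\tilde f_s^*h,h)$ are $O(e^{-r})$ together with their $s$-derivatives.

We seek $f_s=\tilde f_s\circ\exp Y$ with a small vector field $Y$.
The map $(s,Y)\mapsto W((\exp Y)^*\tilde f_s^*h,h)$ is smooth between H\"older spaces with weight $1/\cosh r$, because $\tilde f_s^*h$ has bounded derivatives of all orders.
Its derivative in $Y$ at $(0,0)$ is $\Delta-(n-1)$.
This is an isomorphism by Kato's inequality and the barrier $1/\cosh r$, which is superharmonic.
The implicit function theorem gives $Y$, smooth in $s$ and zero at $s=0$.

It remains to identify $X:=\partial_sf_s|_{s=0}$.
It solves $\Delta X=(n-1)X$, and $X-\xi^i\partial_i$ has bounded hyperbolic norm.
The field $y^{n+1}\partial_i$ solves the same equation.
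Indeed, the Lie derivative of $h$ along it has only the mixed component $-(n+1)e^{-n\rho}$, and so it is trace-free and divergence-free.
The inversion $z\mapsto z/|z|^2$ carries this field to $P(z)e_i$.
Hence $X_\xi$ is a solution as well.
Since $\int|P(x,y)||x|\,dx\leq Cy$, the field $X_\xi-\xi^i\partial_i$ has bounded hyperbolic norm.
Thus $X-X_\xi$ is a bounded solution, and it vanishes by the maximum principle.
\end{proof}

\subsection{The equation near infinity}
Let $v=(q,p)$ depend only on $(\rho,t)$, and let primes denote $\rho$-derivatives.
By the symmetry $x\mapsto-x$, the tensor $F(m(v),h)$ has no mixed components.
Hence $\partial_tm(v)=F(m(v),h)$ is a system for $v$.
With $D:=\partial_t-\partial_\rho^2-(n-1)\partial_\rho$ and $a:=(p,v',v'')$, we claim that it has the form
\begin{equation}\label{eq:1d}
	Dq=Q_1(q,a),\qquad Dp+2(n-1)p=Q_2(q,a),
\end{equation}
where $Q_1$ and $Q_2$ are smooth near the origin and
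\begin{equation}\label{eq:null}
	|Q_1|\leq C|a|^2,\qquad |Q_2|\leq C(|q|+|a|)|a|.
\end{equation}

The left hand sides are the components of $\partial_t+L$; compare \cite[Section 2.3]{B14}.
So $Q_1$ and $Q_2$ vanish to second order at the origin.
They vanish for $a=0$ by \eqref{eq:cusp}, which proves the bound for $Q_2$.

For $Q_1$, write $m(v)=N^2d\rho^2+H$ and $S:=H^{-1}H'/(2N)$.
The tangential part of the Ricci endomorphism is $-S'/N-(\tr S)S$, and $W=W^\rho\partial_\rho$.
Denoting trace-free parts by $\circ$, we obtain
\[
	(H^{-1}\partial_tH)^\circ=N^{-2}\bigl((H^{-1}H')^\circ\bigr)'+\beta\,(H^{-1}H')^\circ,
	\qquad \beta:=\frac{\tr S}{N}-\frac{N'}{N^3}+W^\rho.
\]
Now $(H^{-1}dH)^\circ=(dq\,(I-q)^{-1})^\circ$ is an injective linear function of $dq$.
Applying a left inverse, we find that $\partial_tq-N^{-2}q''-\beta q'$ is quadratic in $q'$.
Since $N=1$ and $\beta=n-1$ for $a=0$, the claim follows.

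Let $\ell\geq3$, and let $\sigma(\rho,t)$ be the bounded solution of
\[
	D\sigma=0,\qquad \sigma(\rho,0)=\delta\chi(\rho/\ell).
\]
Then $0\leq\sigma\leq\delta$, and all derivatives of $\sigma$ are $O(\delta/\ell)$.
Moreover,
\begin{equation}\label{eq:bar}
	De^{-\rho-t/2}=(n-\tfrac52)e^{-\rho-t/2}\geq\tfrac12e^{-\rho-t/2},
\end{equation}
and so $\delta-\sigma\leq\delta e^{2\ell-\rho-t/2}$.

\begin{lemma}\label{lem:1d}
Let $\delta\leq\delta_0$.
For each value of the parameter $x$, the system \eqref{eq:1d} has a solution $v$ on $\R\times[0,7\ell]$ with initial value $(q_{\sigma(\rho,0)}(x),0)$.
It vanishes for $x\notin\supp\xi$ and satisfies
\begin{align}
	v-(q_\sigma,0)&=O(\delta/\ell)&&\text{with derivatives in }(x,\rho,t),\label{eq:v1}\\
	v-(q_\delta,0)&=O(\delta e^{2\ell-\rho-t/2})&&\text{with derivatives in }(\rho,t).\label{eq:v2}
\end{align}
\end{lemma}

\begin{proof}
Write $v=(q_\sigma,0)+\ell^{-1}(U_1,U_2)$.
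We have to solve
\[
	U_1=\ell D^{-1}(Q_1-Dq_\sigma),\qquad U_2=\ell\bigl(D+2(n-1)\bigr)^{-1}Q_2,
\]
where the inverses have zero initial data.
They gain two derivatives in H\"older spaces on $\R\times[0,7\ell]$.
By the maximum principle and Schauder estimates, their norms are at most $C\ell$ and $C$, respectively.

Suppose that $U$ has norm at most $\delta$.
Then $q=O(\delta)$ and $a=O(\delta/\ell)$.
By \eqref{eq:null} and Taylor's formula, $Q_1=O(\delta^2/\ell^2)$ and $Q_2=O(\delta^2/\ell)$.
Also $Dq_\sigma=-(\partial_s^2q_s)|_{s=\sigma}(\sigma')^2=O(\delta^2/\ell^2)$.
Hence the right hand sides have norm at most $C\delta^2$, and in the same way their Lipschitz constant in $U$ is at most $C\delta$.
This gives a fixed point for $\delta\leq\delta_0$, independently of $\ell$.
The $x$-derivatives of $q_\sigma$ obey the same bounds as $q_\sigma$.
Differentiating the fixed point equation in $x$, we obtain \eqref{eq:v1}.

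Next, $a$ is linear in $\tilde v:=v-(q_\delta,0)$ and its derivatives.
By \eqref{eq:null}, $\tilde v$ solves a homogeneous linear system whose coefficients differ by $O(\delta)$ from those on the left of \eqref{eq:1d}.
Its initial value is $O(\delta)$ and vanishes for $\rho\geq2\ell$.
By \eqref{eq:bar}, the unperturbed system has a solution operator which is bounded, uniformly in $\ell$, in H\"older spaces with weight $e^{-\rho-t/2}$.
A Neumann series, which converges in both the weighted and the unweighted spaces, gives \eqref{eq:v2}.
\end{proof}

\subsection{Transition between stationary solutions}
Put $\theta_\ell(t):=\ell^{-1}e^{-c(t-7\ell)_+}$.
Both $\int_0^\infty\theta_\ell\,dt$ and $(1+t)\theta_\ell$ are bounded independently of $\ell$.

\begin{lemma}\label{lem:tr}
For $\delta\leq\delta_0$ and $\ell\geq3$, there is a solution $\gamma$ of $\partial_t\gamma=F(\gamma,h)$ on $[0,\infty)$ with $\gamma(0)=m(q_{\delta\chi(\rho/\ell)}(x),0)$ such that
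\begin{enumerate}[\rm(a)]
\item $\gamma-h=O(\delta)$, and $\gamma\to h$ with derivatives on compact subsets of $\HH^n\times[0,\infty)$ as $\ell\to\infty$,
\item $\kappa(\gamma(t))\leq C\delta\theta_\ell(t)$ and $W(\gamma,h)=O(\delta\ell^{-1}e^{-t}+\delta^2\theta_\ell)$,
\item $|\gamma-h_\delta|\leq C_\ell\,\omega^{\mu_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\zeta(t):=1-\chi(t-6\ell)$, set
\[
	\bar v:=(q_\delta,0)+\zeta\cdot\bigl(v-(q_\delta,0)\bigr),\qquad
	\bar\sigma:=\delta+\zeta\cdot(\sigma-\delta),\qquad s(t):=\bar\sigma(0,t).
\]
These functions are defined for all $t\geq0$.
For $\rho\geq0$, the derivatives of $\bar\sigma$ are $O(\delta/\ell)$, and $\bar v=(q_{\bar\sigma},0)+O(\delta/\ell)$.
Our approximate solution is
\[
	G:=G_1+u_{s(t)},\qquad G_1:=m(\chi(\rho)\bar v).
\]
It has the required initial value, $G-h=O(\delta)$, and $G=h_\delta$ for $t\geq7\ell$.

We estimate its error, writing $F$ for $F(\,\cdot\,,h)$.
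Let $G_0:=m(\chi(\rho)q_{s(t)},0)$, so that $F(G_0+u_{s(t)})=0$.
The difference $G_1-G_0$ is supported in $\Sigma$.
Its components are $O(\delta\rho/\ell)$ with derivatives in $(x,\rho,t)$.
Since $u_s=O(e^{-r})$ and $\partial_tu_{s(t)}=O(\delta\ell^{-1}e^{-r})$, we have
\[
	\partial_tG-F(G)=\partial_tG_1-F(G_1)+F(G_0)+O\bigl(\delta\ell^{-1}(1+r)e^{-r}\bigr).
\]
For $1\leq\rho\leq2$, the first three terms on the right add up to $O(\delta/\ell)$.

For $\rho\geq2$, split $F=F_1+F_2$, where $F_1$ is obtained by setting all $x$-derivatives equal to zero.
Each term of $F_2$ contains a factor $e^{-\rho}$, and so $F_2(G_1)-F_2(G_0)=O(\delta\ell^{-1}\rho e^{-\rho})$.
By \eqref{eq:cusp}, $F_1(G_0)=0$.
By Lemma \ref{lem:1d}, $\partial_tG_1-F_1(G_1)$ vanishes unless $6\ell+1\leq t\leq6\ell+2$.
On that interval it is $O(\delta\ell^{-1}e^{-\rho})$.
Here we use \eqref{eq:v2} for the function and its $(\rho,t)$-derivatives, and \eqref{eq:v1} for derivatives involving $e^{-\rho}\partial_i$.
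Altogether,
\[
	\partial_tG-F(G)=O(\delta w),\qquad w:=\theta_\ell(t)(\cosh r)^{-\mu_1}.
\]
Lemma \ref{lem:cor} with $b=h$ gives a solution $\gamma=G+O(\delta w)$.
Property (a) follows because $\sigma\to0$ on compact sets as $\ell\to\infty$.
Property (c) follows from \eqref{eq:v2} and Lemma \ref{lem:stat}.

To prove (b), fix a point $(x_0,\rho_0,t_0)$ and put $s_0:=\bar\sigma(\max\{\rho_0,0\},t_0)$.
On the unit cylinder at this point, $|s(t)-s_0|\leq C\delta(1+r)/\ell$, and therefore $\gamma-h_{s_0}=O(\delta\theta_\ell)$ there.
The metric $h_{s_0}$ is hyperbolic and stationary with $W(h_{s_0},h)=0$.
Hence $\kappa(\gamma)\leq C\delta\theta_\ell$, and both $\partial_t\gamma$ and $W:=W(\gamma,h)$ are $O(\delta\theta_\ell)$.

It remains to improve the bound for $W$.
Differentiating its definition and using the contracted Bianchi identity, we get
\[
	\partial_tW=\Delta_\gamma W+\Ric_\gamma(W)+(\partial_t\gamma^{ij})\bigl(\Gamma(\gamma)-\Gamma(h)\bigr)_{ij}.
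\]
The last term is $O(\delta^2\theta_\ell)$.
Thus $(\partial_t-\Delta_\gamma)|W|_\gamma\leq-|W|_\gamma+C\delta^2\theta_\ell$ in the weak sense.
The maximum principle and Schauder estimates give (b).
\end{proof}

\subsection{Gluing to a given solution}

\begin{proof}[Proof of Theorem \ref{th:step}]
Identify $M$ with $\HH^n$ by $\Phi$.
Let $\mu$ be the exponent of the tame pair, and fix $\mu_0<\mu''<\mu'<\mu$.
We keep $g$ and $\delta$ fixed, and $o(1)$ refers to $\ell\to\infty$.
By Lemma \ref{lem:tr} (a), and since $\omega^{\mu-\mu'}$ tends to zero at infinity in space-time,
\begin{equation}\label{eq:cross}
	|g-h|_j\,|\gamma-h|_j\leq o(1)\,\omega^{\mu'}
\end{equation}
for the orders $j$ in use.
In particular, the tensors $h+\alpha(g-h)+\alpha'(\gamma-h)$ with $\alpha,\alpha'\in[0,1]$ are uniformly positive for large $\ell$.

Put $G:=g+\gamma-h$ and take $b:=g$.
Then
\[
	\partial_tG-F(G,g)=F(g,g)+F(\gamma,h)-F(g+\gamma-h,g).
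\]
This is a smooth function of the $2$-jets of $g-h$ and $\gamma-h$, and it vanishes when either jet is zero.
So it is bounded by the product in \eqref{eq:cross}.
Lemma \ref{lem:cor} applies with $\Lambda$ depending on $g$ but not on $\ell$.
It gives a solution of $\partial_t\hat g=F(\hat g,g)$ with
\[
	\hat g=g+\gamma-h+o(1)\omega^{\mu'},\qquad \hat g(0)=g(0)+\gamma(0)-h.
\]
The same vanishing argument applies to $W$, and to $\sec+1$ on each fixed $2$-plane.
Hence
\begin{equation}\label{eq:add}
	W(\hat g,g)=W(\gamma,h)+o(1)\omega^{\mu'},\qquad
	\kappa(\hat g)\leq\kappa(g)+C\delta\theta_\ell+o(1)e^{-ct/2}.
\end{equation}
Let $\varphi_t$ be the flow of $-W(\hat g,g)$ and put $g':=\varphi_t^*\hat g$.

We check tameness, allowing constants to depend on $g$ and $\ell$.
The metrics $\hat g(0)$ and $g$ have bounded derivatives of all orders.
By parabolic and elliptic regularity, so do $\hat g$ and $h_\delta$.
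In particular, the isometry $f_\delta$ is smooth.
By Lemma \ref{lem:tr} (c), $|\hat g-h_\delta|\leq C\omega^{\mu'}$.
Interpolation then bounds each derivative of $\hat g-h_\delta$, $W(\hat g,g)$ and $E(\hat g)$ by a multiple of $\omega^{\mu''}$.
Therefore $\varphi_t$ converges to a diffeomorphism $\varphi_\infty$, and the maps $\varphi_t^{\pm1}$ have uniformly bounded displacement and derivatives.
With $\Psi:=f_\delta\circ\varphi_\infty$, each derivative of
\[
	g'(t)-\Psi^*h=2\int_t^\infty\varphi_{t'}^*E(\hat g(t'))\,dt'
\]
is bounded by a multiple of $\omega^{\mu''}$.
Moreover, $r\circ\Psi-r$ is bounded, and $\Psi^*h$ is equivalent to $h$ with bounded derivatives.
Hence $(g',\Psi)$ is tame.

By \eqref{eq:add} and Lemma \ref{lem:tr} (b), the time integral of $\|W(\hat g,g)\|_{C^{k+2}}$ is at most $C\delta^2+o(1)$, and it is $o(1)$ over bounded intervals.
The same bounds hold for the $C^{k+1}$ distance from $\varphi_t$ to the identity.
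With Lemma \ref{lem:stat}, this gives (iv) for large $\ell$.
It also gives (i), by Lemma \ref{lem:tr} (a) and since $\gamma(0)=h$ for $\rho\leq\ell$.

For (ii), write
\[
	g'-g=(\varphi_t^*g-g)+\varphi_t^*(\gamma-h)+o(1).
\]
Choose $T_0$ such that $\|g(t)-h\|_{C^{k+1}}\leq1$ for $t\geq T_0$.
The first term is $o(1)$ for $t\leq T_0$, and it is at most $C\delta^2+o(1)$ afterwards.
The second term is $O(\delta)$.

Finally, $(1+t)\kappa(g(t))\to0$ as $t\to\infty$, while $(1+t)\theta_\ell$ is bounded and is $o(1)$ on bounded intervals.
So \eqref{eq:add} implies (iii) for large $\ell$.
\end{proof}

\section{From slow transitions to the limit metric}\label{sec:geo}

Let $\cF$ be the set of all images of the fields $X_\xi$ under isometries of $\HH^n$.
It is closed under multiplication by real numbers.
Composing $\Phi$ with an isometry, we see that Theorem \ref{th:step} holds for each $X\in\cF$ in place of $X_\xi$.
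We first find the motions which $\cF$ generates.
The method is that of Anders\'en and Lempert \cite{A90,AL92} for automorphisms of $\mathbb{C}^n$, with shears along horospheres in place of holomorphic shears.

\subsection{Volume preserving isotopies}

\begin{lemma}\label{lem:lie}
Let $\fg$ be the closure in $C^\infty_\loc$ of the Lie algebra generated by $\cF$.
Then $\fg$ contains every divergence-free vector field with compact support.
\end{lemma}

\begin{proof}
Since $\fg$ is closed and invariant under isometries, it is stable under brackets with Killing fields.
Letting $\xi$ concentrate at the origin in \eqref{eq:poisson} and applying the inversion, we get $y^{n+1}\partial_i\in\fg$.
We use the Killing fields
\[
	Z_i:=2x_i(x\cdot\partial_x+y\partial_y)-(|x|^2+y^2)\partial_i\qquad(i=1,2).
\]
For $f=f(y)$, they satisfy
\begin{equation}\label{eq:br}
\begin{aligned}
	[Z_2,f\partial_1]+[Z_1,f\partial_2]&=2yf'\,(x_2\partial_1+x_1\partial_2),\\
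	[Z_2,f\partial_1]-[Z_1,f\partial_2]&=2(yf'-2f)\,(x_2\partial_1-x_1\partial_2).
\end{aligned}
\end{equation}
Thus $y^{n+1}(x_2\partial_1-x_1\partial_2)\in\fg$.
Its bracket with $y^{j(n+1)}\partial_2$ is $-y^{(j+1)(n+1)}\partial_1$.
By induction, rotations and the Weierstrass theorem, $f(y)\partial_i\in\fg$ for all $f\in C^\infty(0,\infty)$.
Then \eqref{eq:br} gives $f(y)x_2\partial_1,\ f(y)x_1\partial_2\in\fg$ for all $f$.
Their brackets give $f(y)Y\in\fg$, where $Y:=x_2\partial_2-x_1\partial_1$.

We claim that $f(y)x_2^j\partial_1\in\fg$ for all $j$ and $f$.
If this holds for some $j\geq1$, then $\fg$ contains
\[
	[Z_2,y^2x_2^j\partial_1]
	=y^2\bigl((2j+2)x_2^{j+1}\partial_1-j(|x|^2+y^2)x_2^{j-1}\partial_1+2x_1x_2^j\partial_2\bigr).
\]
This is a sum of eigenvectors of $[Y,\,\cdot\,]$ with eigenvalues $j+2$, $j$ and $j-2$.
The first of them is $(j+2)y^2x_2^{j+1}\partial_1$, which therefore lies in $\fg$.
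Taking its brackets with the fields $f(y)Y$ proves the claim for $j+1$.

By rotations and polynomial approximation, $\fg$ contains $f(y)\phi(e\cdot x)e'$ for all smooth $f$, $\phi$ and all orthogonal $e,e'\in\R^{n-1}$.
Fourier inversion in $x$ shows that $\fg$ contains every compactly supported divergence-free field tangent to the horospheres $\{y=\text{const}\}$.
By invariance, the same holds for the level sets of any Busemann function.

Now let $V$ be any divergence-free field with compact support.
Then $\iota_Vdv_h=d\alpha$ for a compactly supported $(n-2)$-form $\alpha$.
Near each point, there are coordinates consisting of Busemann functions.
By a partition of unity, $\alpha$ is a finite sum of forms $\phi\,db_1\wedge\dots\wedge db_{n-2}$ with $\phi\in C_0^\infty$ and Busemann functions $b_i$.
As $n\geq3$, the factor $db_1$ is present, and the corresponding summand of $V$ is tangent to the level sets of $b_1$.
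Hence $V\in\fg$.
\end{proof}

\begin{lemma}\label{lem:app}
Let $\Theta_s$ $(0\leq s\leq1)$ be a compactly supported volume preserving isotopy of $\HH^n$ with $\Theta_0=\id$.
Let $A$ be compact and $k\geq1$.
Then $\Theta_s$ is a limit in $C^k(A)$, uniformly in $s$, of flows of $\cF$-valued fields which are piecewise constant in $s$.
\end{lemma}

\begin{proof}
Call a vector field attainable if the flows of all its real multiples admit such approximations, on all compact sets and time intervals where they are defined.
Attainable fields form a closed set containing $\cF$.
They also form a Lie algebra.
Indeed, composing the flows of $V$ and $V'$ for time $\tau$ gives $\id+\tau(V+V')+O(\tau^2)$.
The commutator of their flows for time $\sqrt\tau$ is $\id+\tau[V,V']+O(\tau^{3/2})$.
In both cases the intermediate maps are $\id+O(\sqrt\tau)$, and Euler's method converges in $C^k$ on compact sets.
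Thus all of $\fg$ is attainable.
We conclude by Lemma \ref{lem:lie}, after approximating the generator of $\Theta_s$ by a piecewise constant one.
\end{proof}

By a \emph{ball} we now mean a smoothly embedded closed $n$-disc.

\begin{lemma}\label{lem:iso}
Let $\Omega\subset\HH^n$ be open, diffeomorphic to $\R^n$ and of infinite volume.
Let $B\subset\Omega$ be a ball and let $A\subset\HH^n$ be compact.
Then there is an isotopy as in Lemma \ref{lem:app} such that $\Theta_s=\id$ near $B$ and $\Theta_1(A)\subset\Omega$.
\end{lemma}

\begin{proof}
Since $\Omega$ has infinite volume, there are balls $B'\supset A$ and $B''\subset\Omega$ of equal volume, both containing $B$ in their interiors.
The disc theorem and the uniqueness of collars \cite[Chapter 8]{Hi76} give an isotopy, compactly supported in $\HH^n\setminus B$, from the identity to a map $\vartheta$ with $\vartheta(B')=B''$.

As $\HH^n\setminus B$ is connected, $\vartheta^*dv_h-dv_h=d\alpha$ with $\alpha$ compactly supported in it.
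The equality of the volumes means that $\int_{\partial B'}\alpha=0$.
Subtracting an exact form, we may assume that $\alpha$ pulls back to zero on $\partial B'$.
The vector field in Moser's argument \cite{Mo65} is then tangent to $\partial B'$.
Composing $\vartheta$ with its flow, we get a volume preserving $\Theta_1$ with $\Theta_1(B')=B''$.
It is joined to the identity by an isotopy compactly supported in $\HH^n\setminus B$.
Moser's argument with a parameter makes this isotopy volume preserving and does not change its endpoints.
\end{proof}

\subsection{Proof that (1) implies (2)}
Let $\Omega\subset\HH^n$ be the open set in (1), exhausted by compact sets $\Omega_j$.
We measure maps and tensors in fixed global coordinates.
Starting from $M=\HH^n$, $g_0\equiv h$ and $\Phi_0=\id$, we construct tame pairs $(g_i,\Phi_i)$ with $\Pi(g_i)<\eps$.
Each is obtained from the preceding one by Theorem \ref{th:step}.
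The steps are grouped into stages $i_j<i\leq i_{j+1}$, where $j\geq1$ and $i_1=0$.

At the beginning of stage $j$, we have a ball $K_j\subset M$ such that $B_j:=\Phi_{i_j}(K_j)$ lies in $\Omega$ and contains $\Omega_j$ in its interior.
For $j=1$, any such ball will do.
Choose a closed neighborhood $\cU_j$ of $\Phi_{i_j}$ in $C^{j+1}(K_j)$, of diameter at most $2^{-j}$, consisting of embeddings into $\Omega$ whose images contain $\Omega_j$.
For $j>1$, we take it so small that restriction maps $\cU_j$ into $\cU_{j-1}$.

Let $A_j$ be the image under $\Phi_{i_j}$ of $K_j\cup\{r\leq j\}$.
Apply Lemma \ref{lem:iso} to $B_j$ and $A_j$.
By Lemma \ref{lem:app}, we approximate the resulting isotopy near $A_j$ by a flow involving finitely many fields of $\cF$.
We divide its time interval into short steps, and for each step we apply Theorem \ref{th:step} with $k=j+2$.
By (iv), this is Euler's method with an error $O(\delta^2)$ in each step, and the constant does not depend on the tame pairs.
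Hence, for a sufficiently fine approximation and division, the following hold for all $i$ in this stage:
\begin{equation}\label{eq:stage}
	\Phi_i\in\operatorname{int}\cU_j,\qquad
	\|g_i(t)-g_{i-1}(t)\|_{C^j(K_j)}\leq2^{-j}\quad(t\geq0).
\end{equation}
The second bound comes from (ii).
We can also ensure that $C\delta<\eps$ in (iii), and that $\Phi_{i_{j+1}}$ maps $K_j\cup\{r\leq j\}$ into $\Omega$.
Choose a ball $B_{j+1}\subset\Omega$ containing this image and $\Omega_{j+1}$ in its interior, and put $K_{j+1}:=\Phi_{i_{j+1}}^{-1}(B_{j+1})$.

The parameters $K$, $T$ and $\eta$ are still free in each step.
At step $i$ of stage $j$, take $T_i\geq T_{i-1}+1$, with $T_0=0$, such that
\begin{equation}\label{eq:wait}
	\|g_{i-1}(t)-\Phi_{i-1}^*h\|_{C^j(K_j)}\leq2^{-j}\qquad(t\geq T_i).
\end{equation}
By (i) and (iii), we can then arrange that $\Pi(g_i)<\eps$, that
\begin{equation}\label{eq:early}
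	\|g_i(t)-g_{i-1}(t)\|_{C^j(K_j)}\leq2^{-i}\qquad(t\leq T_i),
\end{equation}
and that $g_i(0)=g_{i-1}(0)$ at all points within $g_{i-1}(0)$-distance $i$ from $o$.

We pass to the limit.
The sets $K_j$ exhaust $M$, and $\Phi_i\in\cU_j$ for all $i\geq i_j$.
So $\Phi_i$ converges in $C^\infty_\loc$ to a map $\Phi_\infty$ which belongs to every $\cU_j$.
It is therefore a diffeomorphism from $M$ onto $\Omega$.

The metrics $g_i(0)$ stabilize on metric balls of every radius, so their limit $g(0)$ is complete.
By \eqref{eq:early}, $g_i(t)$ converges to some $g(t)$ in $C^\infty_\loc$, locally uniformly in $t$.
From $\Pi(g_i)<\eps$ and \eqref{eq:rf}, we get $g(t)\geq(1+t)^{-2(n-1)\eps}g(0)$.
Hence $g$ is a smooth solution of \eqref{eq:rf} with (a) and (b).

If $T_i\leq t\leq T_{i+1}$ and $i$ belongs to stage $j$, then \eqref{eq:stage}, \eqref{eq:wait} and \eqref{eq:early} give
\[
	\|g(t)-\Phi_{i-1}^*h\|_{C^j(K_j)}\leq2^{-i}+2^{1-j}.
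\]
Thus $g(t)\to\Phi_\infty^*h$ in $C^\infty_\loc$ as $t\to\infty$.
Pulling back by an isometry from $(\R^n,g_\infty)$ to $(M,\Phi_\infty^*h)$, we obtain (2).

\subsection{Proof that (3) implies (1)}
For large $t$, the manifold $(\R^n,g(t))$ is complete, simply connected and negatively curved.
Identifying normal coordinates at a fixed point with those of $\HH^n$ at $o$, we get diffeomorphisms $J_t:\R^n\to\HH^n$.
By the Rauch comparison theorem, their bi-Lipschitz constants on metric balls of any fixed radius tend to $1$.
By (c), a subsequence converges locally uniformly to a local isometry $J:(\R^n,g_\infty)\to\HH^n$.
The $g(t)$-distance between two distinct points stays bounded away from zero, again by (c).
Hence $J$ is injective.

It remains to estimate the volume.
The function $R:=\tr_gE(g)$ satisfies
\[
	\partial_tR=\Delta R-2(n-1)R+2|E|^2,\qquad \partial_t\,dv_g=-R\,dv_g.
\]
By (b) and the maximum principle for complete flows of bounded curvature, $|R|\leq C(1+t)^{-2}$.
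Therefore $dv_{g_\infty}\geq C^{-1}dv_{g(t)}$ for all $t$.
Since $g(t)$ has infinite volume for large $t$, so does $g_\infty$.
This proves (1).
As (2) clearly implies (3), Theorem \ref{th:main} follows. \qed

\end{document}
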